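\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}

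\begin{document}

\title[A short proof that $S$, $T$ and $W$ do not determine a modular category]{A short proof that $S$, $T$ and $W$\\ do not determine a modular tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Tian showed that, for each prime $p\ge5$, there are braided-inequivalent Dijkgraaf--Witten categories for $(\ZZ/p\ZZ)^3$ whose Reshetikhin--Turaev invariants agree on all framed links with one or two components. We give a short proof of their theorem in which both assertions are read off from one formula for the double braiding. The double braiding of a simple object with itself is a scalar, so a two-component link can be replaced by the torus link with the same linking number. The $p$-th powers of the double braidings of three simple objects give the Gram matrix of their fluxes, and a commutator gives the determinant of the fluxes times the parameter of the category. Comparing the two recovers the parameter up to sign.
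\end{abstract}

\maketitle

\tableofcontents

%======================================================================
\section{Introduction and the result}
%======================================================================

Mignard and Schauenburg~\cite{MS} found inequivalent modular tensor categories that share their modular data $(S,T)$. Link invariants that see more were soon identified, among them the Whitehead-link matrix $W$ of~\cite{BDGRTW} and the Borromean tensor of~\cite{KMS}. It was asked in~\cite[\S1]{BDGRTW} whether the triple $(S,T,W)$ is a complete invariant. Luo and Tian~\cite{LT} showed that it is not.

The purpose of this note is to give a short proof of their theorem, which reads as follows.

\begin{maintheorem}[Luo--Tian]
Let $p\ge5$ be prime. The group $(\ZZ/p\ZZ)^3$ has Dijkgraaf--Witten modular categories $\cC_u$, indexed by $u\in\Fp^\times$, with the following two properties for any $u,v\in\Fp^\times$.
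\begin{enumerate}[(A)]
\item Some unit-preserving bijection $\Lambda_{uv}:\Irr(\cC_u)\to\Irr(\cC_v)$ satisfies
\begin{equation*}
\RT_{\cC_u}(L;X_1,\dots,X_n)=\RT_{\cC_v}(L;\Lambda_{uv}X_1,\dots,\Lambda_{uv}X_n)
\end{equation*}
whenever $L\subset S^3$ is a framed oriented link with $n\in\{1,2\}$ components and the $X_i$ are simple. In particular, $\Lambda_{uv}$ matches the matrices $\widetilde S,S,T,\widetilde W,W$ of the two categories.
\item Unless $u=\pm v$, there is no braided equivalence, and hence no ribbon equivalence, between $\cC_u$ and $\cC_v$.
\end{enumerate}
\end{maintheorem}

\begin{corollary}\label{cor:p5}
The triple $(S,T,W)$ fails to separate the inequivalent modular categories $\cC_1$ and $\cC_2$ obtained for $p=5$.
\end{corollary}

In~\cite{LT}, part~(A) is proved by constructing and counting all simple objects and then applying ribbon functors that restrict half-braidings to subgroups of rank at most two. Part~(B) is proved there twice. One proof reconstructs the underlying pointed category from an \'etale algebra and compares cohomology classes. The other evaluates a three-manifold invariant by Gauss sums. That paper also points out that (B) follows from the Morita classification in~\cite{MMU}. None of these steps is needed below. We use only the standard description of a Drinfeld center, Schur's lemma, and the elementary fact that a two-component link is determined by its linking number up to self-crossing changes.

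\subsection{The family of categories}\label{subsec:family}
We work with the family of~\cite{LT}. Put $V=\Fp^3$, $\zeta=e^{2\pi i/p}$ and $\eta=e^{2\pi i/p^2}$. For $x\in V$, let $[x]\in\{0,\dots,p-1\}^3$ be its integer lift. We write $x\cdot y\in\Fp$ for the dot product on $V$ and $\langle x,y\rangle:=[x]\cdot[y]\in\ZZ$ for the dot product of the lifts. Thus $\eta^{p\langle x,y\rangle}=\zeta^{x\cdot y}$. Fractions such as $u/6$ are taken in $\Fp$.

\begin{definition}\label{def:family}
For $u\in\Fp^\times$, let $\cC_u:=\cZ(\Vect_V^{\omega_u})$ with its canonical ribbon structure, where
\begin{equation*}
\omega_u(x,y,z):=\kappa(x,y,z)\,\zeta^{\frac u6\det(x,y,z)},\qquad
\kappa(x,y,z):=\eta^{\langle x,y\rangle+\langle x,z\rangle-\langle x,y+z\rangle}.
\end{equation*}
\end{definition}

\subsection{Outline}

A simple object $X$ of $\cC_u$ consists of a flux $a\in V$ and a projective representation $\pi_X$ of $V$. If $Y$ has flux $b$, the double braiding of $X$ and $Y$ turns out to be
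\begin{equation*}
M_{X,Y}=\eta^{-2\langle a,b\rangle}\,\pi_X(b)\otimes\pi_Y(a).
\end{equation*}
Both parts of the theorem follow from this formula.

\smallskip
\paragraph{\textbf{Equality of link invariants.}}
Since $M_{X,X}$ is a scalar, changing a self-crossing has no effect on the invariant of a zero-framed link. A two-component link with linking number $\ell$ therefore evaluates to $\Tr M_{X,Y}^\ell$, up to framing factors. This trace depends only on the fluxes and characters of the colors. A linear change of variable in $\pi_X$ turns $u$ into $v$ and preserves both.

\smallskip
\paragraph{\textbf{Obstruction to braided equivalence.}}
For three simple objects with fluxes $a_1,a_2,a_3$, the $p$-th powers of the double braidings are the scalars $\zeta^{-2a_i\cdot a_j}$. The commutator of two adjacent double braidings is the scalar $\zeta^{u\det(a_1,a_2,a_3)}$. A braided equivalence preserves these scalars, and an orthonormal basis has determinant $\pm1$.

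\smallskip
Several ingredients are taken from earlier work. Besides the family itself, the multiplier computation in Lemma~\ref{lem:simples} and the observation that $c_{X,X}$ is a multiple of the flip appear in~\cite[\S3 and \S7.1]{LT}. So does the idea of playing a quadratic form against a determinant~\cite[\S5]{LT}. Our commutator is a braid version of the Borromean amplitude of~\cite[\S7.1]{LT}, and the use of the Borromean rings together with twists to separate categories goes back to~\cite{KMS}. Link homotopy is due to Milnor~\cite{Mi}; his invariants are related to untwisted Dijkgraaf--Witten theories of nilpotent groups in~\cite{NPQ}. The simplification here comes from the reduction by link homotopy, the definition of $\Lambda_{uv}$ by substitution, and the direct comparison of scalars in~(B).

Section~\ref{sec:prelim} lists the standard facts we use, and Section~\ref{sec:double} computes the double braiding. Sections~\ref{sec:links} and~\ref{sec:obstruction} are independent of each other and treat (A) and (B), respectively. Section~\ref{sec:final} concludes.

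%======================================================================
\section{Categorical conventions and link invariants}\label{sec:prelim}
%======================================================================

All categories and functors are $\CC$-linear.

\subsection{Center and canonical ribbon structure}\label{subsec:center}
Let $\nu$ be a normalized $3$-cocycle on a finite abelian group $\Gamma$. The category $\cZ(\Vect_\Gamma^\nu)$ is modular and has the following well-known description; see~\cite[\S4]{NN} and~\cite[\S2.9]{DGNO}. We use half-braidings $c_{U,X}:U\otimes X\to X\otimes U$, so our multiplier is inverse to that of~\cite{NN}.

A simple object is a nonzero finite-dimensional space $X$, placed in a single degree $a\in\Gamma$ called its \emph{flux}, with an irreducible family of operators $\rho_X(x)$, $x\in\Gamma$, such that $\rho_X(0)=\id$ and
\begin{equation}\label{eq:multiplier}
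\rho_X(x)\rho_X(y)=\frac{\nu(x,a,y)}{\nu(a,x,y)\,\nu(x,y,a)}\,\rho_X(x+y).
\end{equation}
Isomorphisms are degree-preserving invertible intertwiners, and $\one$ is the trivial representation in degree~$0$. On simple objects with fluxes $a_1,a_2,a_3$, the associator $\alpha$ is multiplication by $\nu(a_1,a_2,a_3)$. If $X$ has flux $a$, the braiding is
\begin{equation}\label{eq:braiding}
c_{X,Y}(w\otimes w')=\rho_Y(a)w'\otimes w\qquad(w\in X,\ w'\in Y).
\end{equation}
The canonical spherical structure is induced from the one on $\Vect_\Gamma^\nu$ in which all simple objects have dimension one. Categorical traces are therefore ordinary linear traces, and $d(X)=\dim_\CC X$. As in any ribbon fusion category, the twist of a simple object satisfies $\theta_X\,d(X)=\Tr c_{X,X}$.

\subsection{Link evaluations and link homotopy}\label{subsec:RT}
We use three basic properties of the Reshetikhin--Turaev evaluation~\cite[Chapter~I]{Tu}. A positive crossing of two strands running in the braid direction is sent to the braiding, and a negative one to the inverse braiding. The closure of a colored braid, with the blackboard framing, is sent to the trace of the corresponding morphism. Raising by one the framing of a component with simple color $X$ multiplies the value by $\theta_X$.

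Two ordered oriented links are \emph{link homotopic} if they are related by isotopies and by changes of crossings of a component with itself. We need the first case of Milnor's classification~\cite{Mi}, and recall its proof.

\begin{lemma}\label{lem:milnor}
A two-component link with linking number $\ell$ is link homotopic to the closure of the two-strand braid $\sigma_1^{2\ell}$.
\end{lemma}

\begin{proof}
Unknot the first component by self-crossing changes. Its complement is then a solid torus, in which loops are classified up to homotopy by their linking number with that component. Hence the second component can be homotoped, within this complement, to the second component of the closure of $\sigma_1^{2\ell}$. A generic homotopy consists of isotopies and finitely many self-crossing changes.
\end{proof}

\subsection{\texorpdfstring{Normalizations of $S,T,W$}{Normalizations of S, T, W}}\label{subsec:STW}
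The entries $\widetilde S_{XY}$ and $\widetilde W_{XY}$ are the evaluations of the Hopf link and of the framed Whitehead link of~\cite[\S2.1.2]{BDGRTW}. The other matrices are
\begin{equation*}
S=\Big(\sum_Xd(X)^2\Big)^{-1/2}\widetilde S,\qquad T=\operatorname{diag}(\theta_X),\qquad W_{XY}=\theta_X\theta_Y^{-1}\,\widetilde W_{XY}.
\end{equation*}
Since $d(X)$ and $\theta_Xd(X)$ are values of framed unknots, all five matrices are determined by links with at most two components.

%======================================================================
\section{Cocycles and the double braiding}\label{sec:double}
%======================================================================

We first check that $\omega_u$ is a normalized $3$-cocycle. Normalization is clear. The carry $C(y,z)=([y]+[z]-[y+z])/p\in\ZZ^3$ is a $2$-cocycle, because it is a coboundary over $\mathbb Q$, and $\kappa(x,y,z)=\zeta^{x\cdot C(y,z)}$. Modulo $p$, both $x\cdot C(y,z)$ and $\det(x,y,z)$ are thus linear combinations of cup products of cocycles, as required.

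Next we remove $\kappa$ from the multiplier by rescaling. For a simple object $X$ of $\cC_u$ with flux $a$, put
\begin{equation*}
\pi_X(x):=\eta^{\langle a,x\rangle}\rho_X(x),\qquad \chi_X(x):=\Tr\pi_X(x).
\end{equation*}
We call $\chi_X$ the \emph{character} of $X$.

\begin{lemma}\label{lem:simples}
The simple objects of $\cC_u$ with flux $a$ correspond to the irreducible families of operators $\pi(x)$, $x\in V$, with $\pi(0)=\id$ and
\begin{equation}\label{eq:pi}
\pi(x)\pi(y)=\zeta^{-\frac u2\det(a,x,y)}\,\pi(x+y).
\end{equation}
Such a family exists for every $a$. Each of them satisfies, for $\ell\in\ZZ$ and $x,y\in V$,
\begin{equation}\label{eq:rules}
\pi(x)^\ell=\pi(\ell x),\qquad \pi(x)\pi(y)=\zeta^{-u\det(a,x,y)}\,\pi(y)\pi(x).
\end{equation}
\end{lemma}

\begin{proof}
As $\kappa(x,a,y)=\kappa(x,y,a)$ and $\det$ is alternating, the multiplier in~\eqref{eq:multiplier} equals
\begin{equation*}
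\kappa(a,x,y)^{-1}\,\zeta^{-\frac u2\det(a,x,y)}.
\end{equation*}
By the definition of $\kappa$, the rescaling cancels the first factor. This gives~\eqref{eq:pi}, and~\eqref{eq:rules} follows because $\det$ is alternating. The second factor is bimultiplicative in $x,y$, so it defines a twisted group algebra of $V$. Any simple module over that algebra is an irreducible solution of~\eqref{eq:pi}.
\end{proof}

The \emph{double braiding} is $M_{X,Y}:=c_{Y,X}\,c_{X,Y}$. On a triple product $(X_1\otimes X_2)\otimes X_3$ we write
\begin{equation*}
M_{12}:=M_{X_1,X_2}\otimes\id,\qquad M_{23}:=\alpha^{-1}(\id\otimes M_{X_2,X_3})\,\alpha .
\end{equation*}

\begin{proposition}\label{prop:double}
Let $X,Y,X_1,X_2,X_3$ be simple objects of $\cC_u$ with fluxes $a,b,a_1,a_2,a_3$.
\begin{enumerate}[(i)]
\item $\theta_X=\eta^{-\langle a,a\rangle}\chi_X(a)/\chi_X(0)$ and $M_{X,X}=\theta_X^2\,\id$.
\item $M_{X,Y}^{\ell}=\eta^{-2\ell\langle a,b\rangle}\,\pi_X(\ell b)\otimes\pi_Y(\ell a)$ for all $\ell\in\ZZ$. In particular, $M_{X,Y}^p=\zeta^{-2a\cdot b}\,\id$.
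\item $M_{12}M_{23}M_{12}^{-1}M_{23}^{-1}=\zeta^{u\det(a_1,a_2,a_3)}\,\id$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By~\eqref{eq:rules}, $\pi_X(a)$ commutes with every $\pi_X(y)$. By Schur's lemma, $\rho_X(a)$ is a scalar $\lambda$, namely $\lambda=\eta^{-\langle a,a\rangle}\chi_X(a)/\chi_X(0)$. Then~\eqref{eq:braiding} says that $c_{X,X}$ is $\lambda$ times the flip. Its square is $\lambda^2\,\id$ and its trace is $\lambda\dim X$, so $\theta_X=\lambda$.

(ii) Applying~\eqref{eq:braiding} twice gives
\begin{equation*}
M_{X,Y}=\rho_X(b)\otimes\rho_Y(a)=\eta^{-2\langle a,b\rangle}\,\pi_X(b)\otimes\pi_Y(a).
\end{equation*}
Now take powers using~\eqref{eq:rules}.

(iii) The associator is a scalar, so it cancels from $M_{23}$. By (ii), $M_{12}$ and $M_{23}$ are nonzero multiples of
\begin{equation*}
\pi_{X_1}(a_2)\otimes\pi_{X_2}(a_1)\otimes\id\qquad\text{and}\qquad \id\otimes\pi_{X_2}(a_3)\otimes\pi_{X_3}(a_2).
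\end{equation*}
Only the middle factors can fail to commute. By~\eqref{eq:rules}, their commutator is $\zeta^{-u\det(a_2,a_1,a_3)}=\zeta^{u\det(a_1,a_2,a_3)}$.
\end{proof}

%======================================================================
\section{Equality of link invariants}\label{sec:links}
%======================================================================

\subsection{Matching simple objects}

The parameter in~\eqref{eq:pi} can be changed by a linear substitution.

\begin{lemma}\label{lem:bijection}
For $u,v\in\Fp^\times$ there is a bijection $\Lambda_{uv}:\Irr(\cC_u)\to\Irr(\cC_v)$ that preserves the unit, fluxes and characters.
\end{lemma}

\begin{proof}
For $a=0$ the relation~\eqref{eq:pi} does not involve $u$, and we let $\Lambda_{uv}$ be the identity.

For $a\ne0$, choose $A\in GL(V)$ with $Aa=a$ and $\det A=v/u$; for instance, extend $a$ to a basis and rescale the last vector. Then $u\det(a,Ax,Ay)=v\det(a,x,y)$. Hence $\pi\mapsto\pi\circ A$ carries solutions of~\eqref{eq:pi} for $u$ bijectively to solutions for $v$. It respects irreducibility and isomorphism, and we take it as the definition of $\Lambda_{uv}$ in flux $a$.

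It remains to see that $\chi:=\Tr\pi$ satisfies $\chi\circ A=\chi$. If $x\notin\Fp a$, choose $y$ with $\det(a,x,y)\neq0$. By~\eqref{eq:rules} and $u\ne0$, the operator $\pi(x)$ is conjugate to $\mu\,\pi(x)$ for a scalar $\mu\ne1$, so $\chi(x)=0$. Thus $\chi$ is supported on the line $\Fp a$, which the bijection $A$ fixes pointwise.
\end{proof}

\subsection{Reduction to two-strand braids}

Every invariant in part~(A) has a closed form.

\begin{theorem}[Equality of link invariants]\label{thm:links}
Let $L$ be a framed oriented two-component link with framings $f,g$ and linking number $\ell$. For simple objects $X,Y$ of $\cC_u$ with fluxes $a,b$,
\begin{equation}\label{eq:closed}
\RT_{\cC_u}(L;X,Y)=\theta_X^{f}\,\theta_Y^{g}\,\Tr M_{X,Y}^{\ell}
=\theta_X^{f}\,\theta_Y^{g}\,\eta^{-2\ell\langle a,b\rangle}\,\chi_X(\ell b)\,\chi_Y(\ell a).
\end{equation}
Consequently, $\Lambda_{uv}$ preserves the evaluations of all framed oriented links with at most two components.
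\end{theorem}

\begin{proof}
The normalized value $\theta_X^{-f}\theta_Y^{-g}\RT_{\cC_u}(L;X,Y)$ does not depend on the framing. We claim that it is invariant under link homotopy. Consider two blackboard-framed diagrams that differ at one self-crossing, say of the component colored $X$. After a planar isotopy, both strands at that crossing run in the braid direction, so the crossing contributes $c_{X,X}$ in one diagram and $c_{X,X}^{-1}$ in the other. Proposition~\ref{prop:double}(i) gives
\begin{equation*}
c_{X,X}=\theta_X^2\,c_{X,X}^{-1}.
\end{equation*}
The first evaluation is therefore $\theta_X^2$ times the second. The framing $f$ is also larger by $2$ in the first diagram, and the claim follows.

By Lemma~\ref{lem:milnor}, we may compute the normalized value on the closure of $\sigma_1^{2\ell}$. This diagram has no self-crossings, so both of its framings are zero, and it evaluates to $\Tr M_{X,Y}^\ell$. Proposition~\ref{prop:double}(ii) now gives~\eqref{eq:closed}.

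By Proposition~\ref{prop:double}(i), the right side of~\eqref{eq:closed} depends on the colors and on $u$ only through fluxes and characters. These are preserved by $\Lambda_{uv}$. Knots are included, since adding a split unknot colored by $\one$ does not change an evaluation.
\end{proof}

%======================================================================
\section{The obstruction to braided equivalence}\label{sec:obstruction}
%======================================================================

We now compare the scalars in parts (ii) and (iii) of Proposition~\ref{prop:double}.

\begin{theorem}[Obstruction to braided equivalence]\label{thm:obstruction}
The existence of a braided equivalence $\Phi:\cC_u\to\cC_v$ implies $u=\pm v$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:simples}, $\cC_u$ has simple objects $X_1,X_2,X_3$ whose fluxes are the standard basis vectors of $V$. The objects $\Phi X_i$ are simple. Let $b_1,b_2,b_3$ be their fluxes, and let $B$ be the matrix with these columns.

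Let $J_{X,Y}:\Phi X\otimes\Phi Y\to\Phi(X\otimes Y)$ be the tensor structure of $\Phi$. By the axioms of a braided monoidal functor, $J_{X_i,X_j}$ conjugates $M_{\Phi X_i,\Phi X_j}$ to $\Phi(M_{X_i,X_j})$. Likewise, $J_{X_1\otimes X_2,X_3}(J_{X_1,X_2}\otimes\id)$ conjugates the operators $M_{12}$ and $M_{23}$ of the triple $(\Phi X_1,\Phi X_2,\Phi X_3)$ to $\Phi(M_{12})$ and $\Phi(M_{23})$. Since $\Phi$ is $\CC$-linear, the scalars of Proposition~\ref{prop:double}(ii) and~(iii) are the same for the $X_i$ as for the $\Phi X_i$:
\begin{equation*}
\zeta^{-2\delta_{ij}}=\zeta^{-2\,b_i\cdot b_j}\quad(1\le i,j\le3),\qquad\qquad \zeta^{u}=\zeta^{v\det B}.
\end{equation*}
The first set of equations says that $B^{\mathsf T}B=I$ over $\Fp$, so $\det B=\pm1$. The last equation then gives $u=\pm v$.
\end{proof}

%======================================================================
\section{Completion of the proof}\label{sec:final}
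%======================================================================

\begin{proof}[Proof of the Main Theorem]
Take the categories of Definition~\ref{def:family} and the bijections of Lemma~\ref{lem:bijection}. Theorem~\ref{thm:links} gives the equality of link invariants in (A), and Section~\ref{subsec:STW} gives the statement about the five matrices. Theorem~\ref{thm:obstruction} gives (B), as ribbon equivalences are in particular braided.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p5}]
Apply the Main Theorem with $u=1$ and $v=2$, noting that $2\not\equiv\pm1\pmod 5$.
\end{proof}

\begin{remark}
The argument also explains why $W$ cannot help for any abelian gauge group. For arbitrary $\Gamma$ and $\nu$ as in Section~\ref{subsec:center}, the multiplier in~\eqref{eq:multiplier} takes the value $\nu(a,y,a)^{-1}$ at both $(a,y)$ and $(y,a)$. Hence $\rho_X(a)$ is again a scalar, and the first equality in~\eqref{eq:closed} holds with the same proof. The invariants of two-strand braid closures are determined by the modular data~\cite{BDGRTW}. In a twisted double of a finite abelian group, therefore, $(S,T)$ determines the invariants of all links with at most two components. The Whitehead link has linking number zero, and its value is that of the unlink with the same framings.
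\end{remark}

\begin{thebibliography}{99}

\bibitem{BDGRTW}
P.~Bonderson, C.~Delaney, C.~Galindo, E.~C.~Rowell, A.~Tran and Z.~Wang,
\emph{On invariants of modular categories beyond modular data},
J. Pure Appl. Algebra \textbf{223} (2019), 4065--4088; arXiv:1805.05736.

\bibitem{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\emph{On braided fusion categories I},
Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem{KMS}
A.~Kulkarni, M.~Mignard and P.~Schauenburg,
\emph{A topological invariant for modular fusion categories},
arXiv:1806.03158.

\bibitem{LT}
R.~Luo and J.~Tian,
\emph{Inequivalent modular tensor categories with identical $S$, $T$ and $W$},
arXiv:2609.33231.

\bibitem{MMU}
K.~Maya, A.~Mej\'ia Casta\~no and B.~Uribe,
\emph{Classification of pointed fusion categories of dimension $p^3$ up to weak Morita equivalence},
arXiv:1808.05139.

\bibitem{MS}
M.~Mignard and P.~Schauenburg,
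\emph{Modular categories are not determined by their modular data},
Lett. Math. Phys. \textbf{111} (2021), Paper No.~60; arXiv:1708.02796.

\bibitem{Mi}
J.~Milnor,
\emph{Link groups},
Ann. of Math. (2) \textbf{59} (1954), 177--195.

\bibitem{NN}
D.~Naidu and D.~Nikshych,
\emph{Lagrangian subcategories and braided tensor equivalences of twisted quantum doubles of finite groups},
Comm. Math. Phys. \textbf{279} (2008), 845--872.

\bibitem{NPQ}
T.~Nicosanti, P.~Putrov and J.~Quenta-Raygada,
\emph{Link invariants in nilpotent group gauge theories},
arXiv:2611.18237.

\bibitem{Tu}
V.~G.~Turaev,
\emph{Quantum invariants of knots and $3$-manifolds},
de Gruyter Studies in Mathematics, vol.~18, de Gruyter, Berlin, 1994.

\end{thebibliography}

\end{document}
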